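\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Additive actions on toric varieties and towers of local algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the actions of commutative unipotent groups with an open orbit on all complete
toric varieties. They correspond to towers of finite-dimensional local algebras, which extends
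the Hassett--Tschinkel correspondence for projective spaces. We then describe the actions on
toric threefolds explicitly and find all weighted projective spaces with finitely many actions.
The same correspondence classifies commutative monoid structures on affine spaces.
\end{abstract}

\section{Introduction}
Let $X$ be a complete toric variety of dimension $n$ over $\C$. An \textit{additive action} on $X$
is an effective action of $\Ga^n$ with an open orbit. We classify additive actions up to
\textit{equivalence}, that is, up to conjugacy of their images in $\Aut(X)^\circ$. Since $\Aut(X)$
has finitely many components, all finiteness statements below also hold for conjugacy in $\Aut(X)$.

Hassett and Tschinkel \cite{HT} showed that additive actions on $\PP^n$ correspond to commutative
local algebras of dimension $n+1$ (see also \cite{KL}), and that their number is finite exactly for
$n\le5$. The problem for toric varieties was raised in \cite[Section 6]{AS}. Criteria for the
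existence and for the uniqueness of an additive action were found in \cite{AR} and \cite{Dz2}, and
toric surfaces were treated in \cite{Dz1}. Problem 2 of \cite{Dz1} asks for the classification on
toric threefolds, and whether the number of actions there is always finite. In \cite{ABZ}, the
authors ask for the classification on weighted projective spaces and for a weighted version of the
Hassett--Tschinkel correspondence. We answer these questions.

It is convenient to allow arbitrary groups at first. A \textit{group structure} on $X$ is a dense
open subset $G\subseteq X$ with a structure of an algebraic group such that the left and right
translations extend to an action of $G\times G$ on $X$. Two group structures are \textit{equivalent}
if an element of $\Aut(X)^\circ$ induces an isomorphism between the groups. Choosing a point of the
open orbit identifies classes of additive actions with classes of group structures with $G\cong\Ga^n$.

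The Cox ring $R$ of $X$ is a polynomial algebra graded by $K=\Cl(X)$, and there is a homomorphism
$\varphi\colon K\to\mathbb Z$ that is positive on the degrees of the variables. Let
$\delta_1,\ldots,\delta_l$ be the distinct degrees of the variables, with
$\varphi(\delta_1)\le\ldots\le\varphi(\delta_l)$, and let $m_i$ be the number of variables of degree
$\delta_i$.

\begin{definition}\label{towerdef}
A \textit{tower} is a sequence of finite-dimensional associative unital algebras $A_1,\ldots,A_l$
with homomorphisms $p_i$, built step by step together with multiplicative submonoids
$M_i\subseteq A_1\times\ldots\times A_i$. The monoid $M_0$ is a point. Given $M_{i-1}$, consider the
multiplicative map
$$
\rho_i\colon M_{i-1}\to T_i=\prod_k A_1^{\otimes k_1}\otimes\ldots\otimes A_{i-1}^{\otimes k_{i-1}},
\qquad \rho_i(a)=(a_1^{\otimes k_1}\otimes\ldots\otimes a_{i-1}^{\otimes k_{i-1}})_k,
$$
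where $k$ runs over the nonnegative integer solutions of $\sum_{j<i}k_j\delta_j=\delta_i$. Let
$B_i\subseteq T_i$ be the subalgebra spanned by its image ($B_i=0$ if there are no solutions). Choose
\textbf{any} algebra $A_i$ with a surjective homomorphism $p_i\colon A_i\to B_i$ whose kernel has
dimension $m_i$, and set
$$
M_i=\{(a,a_i)\in M_{i-1}\times A_i\mid p_i(a_i)=\rho_i(a)\}.
$$
An \textit{isomorphism} of towers is a collection of isomorphisms of the algebras $A_i$ compatible
with the maps $p_i\colon A_i\to T_i$.
\end{definition}

\begin{theorem}\label{main} (see Section \ref{reduction})
Equivalence classes of group structures $G$ on a complete toric variety $X$ are in bijection with
isomorphism classes of towers. The group $G$ is commutative if and only if all $A_i$ are commutative.
If $X$ admits an additive action, then the additive actions on $X$ correspond to the towers of
commutative local algebras.
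\end{theorem}

For $\PP^n$, a tower is a single algebra of dimension $n+1$. For $\PP(1,\ldots,1,d,\ldots,d)$, with
$m\ge2$ weights equal to $1$ and $k$ weights equal to $d>1$, it is an $m$-dimensional algebra $A$
together with an extension of the algebra of symmetric tensors $S^dA\subseteq A^{\otimes d}$ by a
$k$-dimensional ideal.

For computations we use a dual description. By \cite{AR} (see also \cite[Section 4]{Dz1}), $X$ admits
an additive action if and only if $r$ of the variables have degrees $e_1,\ldots,e_r$ forming a basis
of $K=\mathbb Z^r$, and the degrees $w_1,\ldots,w_n$ of the other variables lie in
$\N^r\setminus\{0\}$. We call $(w_1,\ldots,w_n)$ the \textit{type} of $X$. We order $\N^r$
coordinatewise, and number the $w_i$ so that $w_i<w_j$ implies $i<j$. Let $U=\Ga^n$. A subspace of
$\C[U]$ is \textit{stable} if it is preserved by all partial derivatives.

\begin{definition}
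A \textit{system} of type $(w_1,\ldots,w_n)$ is a family of stable subspaces $V_w\subset\C[U]$,
$w\in\N^r$, of the form
$$
V_w=\langle\xi_1^{k_1}\cdots\xi_n^{k_n}\mid k_1w_1+\ldots+k_nw_n\le w\rangle
$$
for some generators $\xi_1,\ldots,\xi_n$ of the algebra $\C[U]$. Systems are \textit{equivalent} if
they differ by an element of $GL(U)$.
\end{definition}

\begin{proposition}\label{systems} (see Section \ref{reduction})
Additive actions on $X$ are in bijection with systems of the type of $X$, both taken up to equivalence.
\end{proposition}

\begin{proposition}\label{normalform} (see Section \ref{general})
In suitable linear coordinates $u_1,\ldots,u_n$, every system has generators
$$
\xi_i=u_i+f_i(u_1,\ldots,u_{i-1}),
$$
where all first derivatives of $f_i$ lie in the span $W_i$ of the monomials
$\xi_1^{k_1}\cdots\xi_{i-1}^{k_{i-1}}$ with $\sum k_jw_j\le w_i$. Conversely, every successive choice
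of such polynomials $f_i$ defines a system.
\end{proposition}

Now let $n=3$. Number the $w_i$ so that $w_3$ differs from $w_1$ and $w_2$ if this is possible;
otherwise $w_1\le w_2=w_3$. If $w_1\le w_2$, put $d=\max\{k\mid kw_1\le w_2\}$. Put
$$
S=\{(i,j)\in\N^2\mid iw_1+jw_2\le w_3\}.
$$
We write $S=(s_0,\ldots,s_J)$, where $J$ is the largest $j$ that occurs and
$s_j=\max\{i\mid(i,j)\in S\}$. The \textit{corners} of $S$ are the minimal elements $(i,j)$ of
$\N^2\setminus S$ that satisfy $i+j\ge2$. Section \ref{threefolds} describes all additive actions in
these terms, and gives the following count.

\begin{theorem}\label{three} (see Section \ref{threefolds})
Let $X$ be a complete toric threefold admitting an additive action. The number of additive actions on
$X$ is finite exactly in the following cases.
$$
\begin{array}{c|l|l}
\text{Order of the }w_i & \text{Condition} & \text{Number of actions}\\
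\hline\hline
w_1=w_2=w_3 & & 4\\ \hline
w_1<w_2=w_3 & & 6\text{ if }d=1,\ 7\text{ if }d\ge2\\ \hline
w_1,w_2\text{ incomparable} & \text{the $c$ corners of $S$ are affinely independent} & 2^c\\ \hline
w_1\le w_2\not\le w_3 & & 4\text{ if }w_1<w_3,\ 2\text{ otherwise}\\ \hline
w_1=w_2<w_3 & S=(1,0) & 5\\
 & S=(2,1,0) & 7\\ \hline
w_1<w_2<w_3 & S=(d,0) & 7\text{ if }d=1,\ 8\text{ if }d\ge2\\
 & S=(s,0),\ s\ge d+2,\ s\ne2d+1 & 12\\
 & d=1,\ S=(s+1,s),\ s\ge3 & 12\\
 & d\ge3,\ S=(d+1,1) & 14\\
 & d=1,\ S=(s+2,s+1,s),\ s=1\text{ or }s\ge4 & 16\\
 & d=1,\ S=(s,1,0),\ s\ge5 & 16
\end{array}
$$
\end{theorem}

Thus the finiteness question of \cite{Dz1} has a negative answer, even for smooth projective
threefolds. For instance, the bundle of lines in $\cO\oplus\cO(a)\oplus\cO(b)$ over $\PP^1$, where
$0\le a\le b$, has type $((1,0),(a,1),(b,1))$. It has finitely many additive actions exactly when
$a=0$, or $a=b$, or $a=1$ and $b\ge4$, or $b=a+1\ge4$.

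A well-formed weighted projective space admits an additive action if and only if one of its weights
is $1$. For these spaces we decide finiteness in every dimension.

\begin{theorem}\label{weighted} (see Section \ref{final})
Let $X=\PP(1,w_1,\ldots,w_n)$, where $n\ge2$, $w_1\le\ldots\le w_n$, and $\gcd(w_1,\ldots,w_n)=1$.
Put $d=\lfloor w_2/w_1\rfloor$. Then $X$ has finitely many additive actions exactly in the following cases.
\begin{enumerate}
\item $n=2$.
\item $n=3$, and one of these conditions holds:
\begin{itemize}
\item[(A)] $w_3<(d+1)w_1$;
\item[(B)] $w_1=w_2$ and $2w_1\le w_3<3w_1$;
\item[(C)] $d\ge3$ and $w_1+w_2\le w_3<(d+2)w_1$;
\item[(D)] $w_1+2w_2\le w_3<\min(4w_1,3w_2)$.
\end{itemize}
\item $n=4$, $w_4<(d+1)w_1$, and $d\ge4$.
\item $n=4$, $w_4<2w_1$, and at least one of the equalities $w_1=w_2$, $w_3=w_4$ holds.
\item $X=\PP^5$.
\end{enumerate}
\end{theorem}

Finally, let $\chi^w$, $w\in\mathbb Z^r$, be the characters of $(\C^*)^r$. For a system $V$, the sum
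$\bigoplus_w\chi^wV_w$ is a subbialgebra of $\C[(\C^*)^r\times U]$, and it is a polynomial algebra in
the $\chi^{e_j}$ and the $\chi^{w_i}\xi_i$. Its spectrum is a commutative monoid $M(V)$ on $\A^{r+n}$.

\begin{theorem}\label{monoids} (see Section \ref{reduction})
Every commutative algebraic monoid whose underlying variety is an affine space is isomorphic to
$\Ga^k\times M(V)$ for some system $V$. The numbers $k$ and $r$ are unique, and $V$ is unique up to
equivalence and a permutation of the coordinates of $\N^r$.
\end{theorem}

Such monoids were classified up to dimension $3$ in \cite{ABZ}, where continuous families were found
starting from dimension $7$. Theorem \ref{monoids} and Section \ref{threefolds} describe them on
$\A^4$, and show that $4$ is the least dimension with continuous families (Example \ref{quartic}).

The lifting of an additive action to a monoid structure on $\Spec R$ is taken from \cite{ABZ}, and the
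relation between monoids and two-sided group embeddings from \cite{Ri}. The use of stable spaces of
polynomials goes back to \cite{HT}.

\section{Preliminaries}\label{prelim}
We write $\N=\{0,1,2,\ldots\}$, and $M^\times$ denotes the group of units of a monoid $M$.

Put $Q=\Hom(K,\C^*)$. This group acts on $\Spec R$. We use the following facts from \cite{Cox} and
\cite[Sections 1.6 and 4.2]{ADHL}. There is an open subset $\widehat X\subseteq\Spec R$ with a good
quotient $\pi\colon\widehat X\to X$ by $Q$, which is a principal $Q$-bundle over the smooth locus of
$X$. The group $\Aut_KR$ of degree-preserving automorphisms of $R$ is a connected linear algebraic
group, it preserves $\widehat X$, and $(\Aut_KR)/Q=\Aut(X)^\circ$.

We also use three standard facts. Orbits of a unipotent group on an affine variety are closed. An
invertible function on a product of irreducible varieties is a product of functions on the factors. An
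invertible function on a connected algebraic group is a scalar multiple of a character.

Let $W\subset\C[u_1,\ldots,u_k]$ be a nonzero finite-dimensional stable subspace. Denote by $W^{(1)}$
the space of polynomials whose first derivatives all lie in $W$, and put
$$
H(W)=W^{(1)}/(W+\langle u_1,\ldots,u_k\rangle).
$$
If $W$ is spanned by monomials, then so is $W^{(1)}$. In this case $H(W)$ has a basis of
\textit{corners}, by which we mean the monomials of degree at least $2$ that are minimal, with respect
to divisibility, among all monomials outside $W$.

\begin{lemma}\label{relations}
Let $I\subset\C[\partial_1,\ldots,\partial_k]$ be the annihilator of $W$, and let
$\mm=(\partial_1,\ldots,\partial_k)$. Suppose that $I$ is generated by $g_1,\ldots,g_c\in\mm^2$ and by
some elements with linearly independent linear parts. Then $H(W)^*$ is spanned by the functionals
$f\mapsto(g_if)(0)$.
\end{lemma}
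\begin{proof}
For the pairing $(g,f)\mapsto(gf)(0)$ we have $W=I^\perp$, $W^{(1)}=(\mm I)^\perp$, and
$W+\langle u_1,\ldots,u_k\rangle=(I\cap\mm^2)^\perp$. So $H(W)^*=(I\cap\mm^2)/\mm I$, and this space
is spanned by the $g_i$.
\end{proof}

\section{Reduction from group structures to towers}\label{reduction}
A \textit{graded monoid} is a structure of an algebraic monoid on $\Spec R$ whose comultiplication
maps each $R_w$ to $R_w\otimes R_w$. Equivalently, the action of $Q$ commutes with left and right
multiplications. Isomorphisms of graded monoids are required to preserve degrees. Lemmas
\ref{monoidtower} and \ref{unipotent} only use that $R$ is a polynomial algebra in homogeneous
variables whose degrees generate $K$ and have positive values under $\varphi$.

\begin{lemma}\label{groupmonoid}
The assignment $M\mapsto M^\times/Q$ is a bijection between isomorphism classes of graded monoids and
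equivalence classes of group structures on $X$. The monoid is commutative if and only if the group is.
\end{lemma}
\begin{proof}
Let $M$ be a graded monoid. Its group of units is open, and acts on both sides by elements of
$\Aut_KR$. The preimage of the smooth locus of $X$ is open and $\Aut_KR$-invariant, so it contains the
orbit $M^\times$. Also, $Q\cdot1$ is a central subgroup of $M^\times$. Hence $\pi(M^\times)=M^\times/Q$
is a group structure on $X$.

Conversely, let $G\subseteq X$ be a group structure. Let $L,L'\subseteq\Aut_KR$ be the preimages of the
groups of left and of right translations. The commutator map $L\times L'\to Q$ factors through a
morphism $G\times G\to Q$ that is trivial on $G\times1$ and on $1\times G$. Its composition with any
character of $Q$ is a product of functions on the factors, and therefore equals $1$. So $L$ and $L'$
commute.

Both groups act simply transitively on $\pi^{-1}(G)$. Choose a point over the identity of $G$, and use
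it to identify $\pi^{-1}(G)$ with $L$. Then $L'$ becomes the group of right translations of $L$. Thus
$R_w\subset\C[L]$ is invariant under translations on both sides, and the comultiplication of $\C[L]$
maps it to
$$
(R_w\otimes\C[L])\cap(\C[L]\otimes R_w)=R_w\otimes R_w.
$$
We obtain a graded monoid whose group of units is $L$. Another choice of the point changes it by an
element of $Q$. More generally, an equivalence of group structures has a lift to $\Aut_KR$ matching the
chosen points. This lift conjugates one group $L$ to the other, so it is an isomorphism of graded
monoids. The two constructions are mutually inverse.

If $G$ is commutative, then $L=L'$, so $L$ and its closure $M$ are commutative. The converse is clear.
\end{proof}

\begin{lemma}\label{monoidtower}
Sending a tower to $M_l$ gives a bijection between isomorphism classes of towers and of graded monoids.
Under this bijection $A_i=(R_{\delta_i})^*$, and $A_i$ is spanned by the image of the monoid.
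\end{lemma}
\begin{proof}
Take a tower, and let $Q$ act on $A_i$ by the character $\delta_i$. This action preserves each $M_i$ and
commutes with multiplications. A linear section $\sigma$ of $p_i$ gives a $Q$-equivariant isomorphism of
varieties
$$
M_i\to M_{i-1}\times\ker p_i,\qquad (a,a_i)\mapsto(a,\,a_i-\sigma\rho_i(a)).
$$
By induction, $\C[M_i]$ is a polynomial algebra with $m_j$ variables of degree $\delta_j$ for each
$j\le i$. So $M_l$ is a graded monoid.

The algebra $\C[M_{i-1}]$ is generated by the spaces $A_j^*$, $j<i$. Hence its component of degree
$\delta_i$ consists of the pullbacks of linear functions on $T_i$, that is,
\begin{equation}\label{Bdual}
\C[M_{i-1}]_{\delta_i}=B_i^*.
\end{equation}
It follows that $\C[M_i]_{\delta_i}=B_i^*\oplus(\ker p_i)^*=A_i^*$. By our ordering of the degrees, a
variable of degree $\delta_j$ with $j>i$ divides no monomial of degree $\delta_i$. So
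$\C[M_l]_{\delta_i}=A_i^*$ as well.

Conversely, let $M$ be a graded monoid. Then $R_{\delta_i}$ is a coalgebra, so $A_i=(R_{\delta_i})^*$ is
an algebra. Evaluation $M\to A_i$ is multiplicative, and its image spans $A_i$. The subalgebra
$R^{(i)}$ generated by $R_{\delta_1},\ldots,R_{\delta_i}$ is the polynomial algebra in the variables of
these degrees. So the image $M_i$ of $M$ in $A_1\times\ldots\times A_i$ is the closed submonoid
$\Spec R^{(i)}$.

Suppose that the first $i-1$ steps of a tower with these monoids have been constructed. By
\eqref{Bdual}, the inclusion $R^{(i-1)}_{\delta_i}\subset R_{\delta_i}$ is dual to a linear surjection
$p_i\colon A_i\to B_i$ with kernel of dimension $m_i$. It takes the evaluation at $x\in M$ to
$\rho_i(a)$, where $a$ is the image of $x$ in $M_{i-1}$. Since evaluations span $A_i$, the map $p_i$ is
a homomorphism of algebras. Moreover, $M_i$ is a closed subset of the fiber product in Definition
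\ref{towerdef}. That fiber product is an affine space of the same dimension, so it equals $M_i$.

These constructions are mutually inverse and respect isomorphisms.
\end{proof}

\begin{lemma}\label{unipotent}
Let $M$ be a graded monoid with $M^\times=Q\times U$, where $U=\Ga^n$. Then $K$ has a basis
$e_1,\ldots,e_r$ such that the degrees of the variables are $e_1,\ldots,e_r$ and some
$w_1,\ldots,w_n\in\N^r\setminus\{0\}$. Moreover, $M=M(V)$ for a system $V$ of type $(w_1,\ldots,w_n)$.
\end{lemma}
\begin{proof}
The group $M^\times$ is an affine open subset of the affine space $M$. So it is connected, and its
complement is a union of prime divisors $z_j=0$, $1\le j\le r$. Up to scalars, the invertible functions
on $M^\times$ are the Laurent monomials in the $z_j$, and they are also the characters $\chi^w$,
$w\in K$. We may therefore assume that $z_j=\chi^{e_j}$, where the $e_j$ form a basis of $K$.

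We have $R_w=\chi^wV_w$, where $V_w\subset\C[U]$ is stable. If $R_w\ne0$, then $V_w$ contains the
constants, so $\chi^w\in R$ and $w\in\N^r$. It follows that $R_{e_j}$ consists of linear forms, and we
can take $z_1,\ldots,z_r$ as some of the variables. Let $x_i=\chi^{w_i}\xi_i$ be the others. The orbit
$U\cdot1$ is closed in the affine space $z_1=\ldots=z_r=1$ and has the same dimension, so it is the
whole of this space. Hence $\xi_1,\ldots,\xi_n$ generate $\C[U]$. Restricting the monomials of degree
$w$ to $U$ shows that the $V_w$ form a system with these generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bijection and the statement on commutativity follow from Lemmas \ref{groupmonoid} and
\ref{monoidtower}. Suppose that $X$ admits an additive action, so that $R$ has variables $z_j$, $x_i$
of degrees $e_j$, $w_i$. Let $M$ be a commutative graded monoid. Write $M^\times=T\times U'$, where
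$T\supseteq Q$ is a torus and $U'$ is a vector group. We must show that $T=Q$ if and only if all $A_i$
are local.

If $T=Q$, then $A_i$ is spanned by commuting unipotent elements, so it is local. Conversely, a
semisimple element of a local algebra is a scalar. So if all $A_i$ are local, each $t\in T$ acts on each
$R_{\delta_i}$ by a scalar. After multiplying $t$ by an element of $Q$, we may assume that it fixes all
$z_j$. Since $R_{w_i}$ contains a monomial in the $z_j$, the element $t$ fixes all $x_i$ too, and $t=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{systems}]
By Lemmas \ref{groupmonoid} and \ref{unipotent}, every additive action comes from some $M(V)$.
Conversely, for each system $V$ of the type of $X$, the monoid $M(V)$ is a graded monoid on $\Spec R$
with group of units $Q\times U$. An isomorphism of graded monoids $M(V)\to M(V')$ is the same as an
automorphism of $Q\times U$ that is the identity on $Q$ and matches the two subalgebras of
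$\C[Q\times U]$. This is an element of $GL(U)$ matching $V$ and $V'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monoids}]
By \cite[Lemmas 1--3]{ABZ}, the monoid is isomorphic to $\Ga^k\times M$, where $M$ is a commutative
monoid with zero on an affine space, and the maximal torus $Q$ of $M^\times$ acts on $M$ linearly in
suitable coordinates, with only constant invariants. So the weights of $Q$ lie in an open half-space,
and Lemma \ref{unipotent} gives $M=M(V)$.

The factor $M$ is recovered as $\{x\mid xe=e\}$, where $e$ is the least idempotent of $\Ga^k\times M$.
An isomorphism $M(V)\to M(V')$ is the product of an isomorphism of tori and an isomorphism of vector
groups. The former preserves the semigroup $\N^r$ of characters that are regular on the monoid, so it
permutes the coordinates. This proves uniqueness.
\end{proof}

\section{General facts about systems}\label{general}
A \textit{flag} on a system is a chain of stable subalgebras $P_i=\C[\xi_1,\ldots,\xi_i]$,
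$0\le i\le n$, where $\xi_1,\ldots,\xi_n$ are generators of the system. An equivalence of
\textit{flagged systems} must match the flags. The spaces $V_w\cap P_{n-1}$ form a flagged system of
type $(w_1,\ldots,w_{n-1})$, which we call the \textit{base}. Note that $W_i=V_{w_i}\cap P_{i-1}$.

\begin{proof}[Proof of Proposition \ref{normalform}]
First we construct a flag. Let $w$ be one of the $w_i$, and let $V_w^-\subset V_w$ be spanned by the
monomials involving only the $\xi_j$ with $w_j<w$. This is a sum of products of spaces $V_{w_j}$, so it
is stable. The $\xi_i$ with $w_i=w$ form a basis of $V_w/V_w^-$, and the derivatives act on this
quotient by commuting nilpotent operators. After a linear change of these $\xi_i$, the operators are
strictly triangular. Doing this for every $w$ makes all the $P_i$ stable.

Now take any flag. Both $W_i$ and $V_{w_i}\cap P_i=W_i\oplus\C\xi_i$ are stable, so the derivatives of
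$\xi_i$ lie in $W_i$ by nilpotency. Assume by induction that $P_{i-1}=\C[u_1,\ldots,u_{i-1}]$. For
$k\ge i$ and every $j$ we have $\partial_j\partial_k\xi_i=\partial_k(\partial_j\xi_i)=0$. Hence $\xi_i$
is the sum of a polynomial $f_i\in P_{i-1}$ and a linear form in $u_i,\ldots,u_n$. This form is nonzero,
and we take it as the new $u_i$.

Conversely, polynomials $\xi_i$ of the stated form generate $\C[U]$, and the spaces $V_w$ are stable by
the Leibniz rule.
\end{proof}

\begin{lemma}\label{step}
Fix a flagged system of type $(w_1,\ldots,w_{n-1})$, and let $\Gamma\subseteq GL_{n-1}$ be its
automorphism group. The class of $f_n$ gives a bijection between the classes of flagged systems with
this base and the orbits of $\Gamma\times\C^*$ in $H(W_n)$, where $\C^*$ acts by scalars. If $w_n$
differs from all other $w_i$, the same holds for systems without flags.
\end{lemma}
\begin{proof}
The system is determined by its base and by $V_{w_n}=W_n\oplus\C(u_n+f_n)$, and $f_n\in W_n^{(1)}$ is
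arbitrary. An equivalence preserves $P_{n-1}$. So it restricts to some $\gamma\in\Gamma$ and sends $u_n$
to $cu_n+\ell$, where $c\ne0$ and $\ell$ is a linear form in $u_1,\ldots,u_{n-1}$. Such a map takes the
system of $f_n$ to that of $f_n'$ if and only if $\gamma f_n+\ell-cf_n'\in W_n$.

If $w_n$ differs from the other $w_i$, then $P_{n-1}$ is generated by the $V_{w_i}$, $i<n$. So every
equivalence preserves it, and the same argument applies.
\end{proof}

We call a type \textit{finite} if there are finitely many classes of systems of this type.

\begin{lemma}\label{torus}
Suppose that the type $(w_1,\ldots,w_n)$ is finite.
\begin{enumerate}
\item For every homomorphism $\lambda\colon\C^*\to GL(U)$, the $\lambda$-invariant systems of this type
form finitely many orbits of the centralizer of $\lambda$.
\item Every subsequence of $(w_1,\ldots,w_n)$ is a finite type.
\end{enumerate}
\end{lemma}
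\begin{proof}
The first part is a standard conjugacy argument. Fix a system $V$ with stabilizer $\Gamma$. If $gV$ is
$\lambda$-invariant, then $g^{-1}\lambda g$ is a one-parameter subgroup of $\Gamma$ with the same weights
on $U$ as $\lambda$. It is conjugate into a fixed maximal torus of $\Gamma$, which has only finitely many
one-parameter subgroups with these weights. Finally, if
$g_1^{-1}\lambda g_1=\gamma g_2^{-1}\lambda g_2\gamma^{-1}$ with $\gamma\in\Gamma$, then
$g_1\gamma g_2^{-1}$ centralizes $\lambda$ and takes $g_2V$ to $g_1V$.

For the second part, take a system $V'$ of the type with $w_k$ omitted, and adjoin a new variable
$\xi_k=u_k$. The resulting system is invariant under the group $\lambda$ that rescales $u_k$, and $V'$
consists of its $\lambda$-fixed elements. Now apply the first part.
\end{proof}

\section{Additive actions on toric threefolds}\label{threefolds}
We write $u,v,z$ for $u_1,u_2,u_3$. First we list the possible bases. If $w_1$ and $w_2$ are
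incomparable, then $W_2=\C$. There is one base, $(\xi_1,\xi_2)=(u,v)$, and $\Gamma$ is the diagonal
torus. If $w_1\le w_2$, then $W_2=\langle1,u,\ldots,u^d\rangle$ and $H(W_2)=\langle u^{d+1}\rangle$. So
there are two bases, distinguished by the dimension of the space of linear forms in $V_{w_2}$. This
agrees with the classification for surfaces in \cite{Dz1}.
\begin{enumerate}
\item The \textit{linear base} is $(u,v)$. Its automorphisms as a flagged system are $u\mapsto tu$,
$v\mapsto t'v+\mu u$. Without the flag the group is the same if $w_1<w_2$, and it is $GL_2$ if $w_1=w_2$.
\item The \textit{twisted base} is $(u,y)$, where $y=v+u^{d+1}/(d+1)$. With or without the flag, its
automorphisms are $u\mapsto tu$, $v\mapsto t^{d+1}v+\mu u$.
\end{enumerate}
Put $W=W_3$ and $H=H(W)$. Over the base $(u,v)$, the corners of $S$ give a basis of $H$. For the twisted
base we have the following lemma. We grade $\C[u,v]$ by $\deg u=1$, $\deg v=d+1$, and put $s_{J+1}=-1$.
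Note that $s_{j-1}\ge s_j+d$ for $1\le j\le J$.

\begin{lemma}\label{twisted}
Let $w_1\le w_2\le w_3$. For $1\le k\le j\le J+1$ put $\varepsilon_{jk}=s_j+1+k(d+1)-s_{j-k}$. Call $j$
\emph{missing} if there is $k\le j$ with $\varepsilon_{j1},\ldots,\varepsilon_{j,k-1}\ge2$ and
$\varepsilon_{jk}\ge d+2$. Over the twisted base, $W^{(1)}/W$ has a basis of homogeneous polynomials
$$
h_j=u^{s_j+1}y^j+(\text{terms of lower degree in }y),
$$
one for each $j\in\{0,\ldots,J+1\}$ that is not missing. If $s_0>d$, then $H=W^{(1)}/W$. If $s_0=d$, then
$H$ is the quotient of this space by $h_0$.
\end{lemma}
\begin{proof}
In the coordinates $u,y$, the two partial derivatives are $D=\partial_u+u^d\partial_y$ and $\partial_y$.
Suppose that $f\in W^{(1)}$ has degree $j$ in $y$. Then $j\le J+1$, and the leading coefficient of $f$
has degree at most $s_j+1$. Modulo $W$, we can either lower $j$ or make the leading term a multiple of
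$u^{s_j+1}y^j$. The spaces $W$ and $W^{(1)}$ are graded, so it remains to decide when $W^{(1)}$ contains
an element
$$
f=\sum_{k=0}^ja_ku^{q_k}y^{j-k},\qquad q_k=s_j+1+k(d+1),\quad a_0=1.
$$
The condition $Df\in W$ says that $q_ka_k+(j-k+1)a_{k-1}=0$ whenever $\varepsilon_{jk}\ge2$. The
condition $\partial_yf\in W$ says that $a_{k-1}=0$ whenever $\varepsilon_{jk}\ge d+2$. The first
condition forces $a_k\ne0$ as long as $\varepsilon_{j1},\ldots,\varepsilon_{jk}\ge2$, and allows all
later coefficients to be zero. So $f$ exists if and only if $j$ is not missing.

The last two statements follow from $v=y-u^{d+1}/(d+1)$.
\end{proof}

Together with Lemma \ref{step}, this describes the actions for every $S$ when $w_3$ differs from $w_1$
and $w_2$. The remaining types are treated in Subsection \ref{equal}. For counting, we record the missing
indices for $J\le2$:
\begin{equation}\label{missing}
\begin{array}{lll}
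J=1: & j=2 & \text{if }s_0=d;\\
J=2: & j=2 & \text{if $d=1$ and $s_0=s_2+2$;}\\
J=2: & j=3 & \text{if $s_2<d$, and $s_1=d$ or $s_0\le2d+1$.}
\end{array}
\end{equation}

\subsection{The degrees do not form a chain}
If $w_1$ and $w_2$ are incomparable, then a three-dimensional torus acts on $H$ with weights $(i,j,1)$,
where $(i,j)$ runs over the $c$ corners. There are $2^c$ orbits if these weights are linearly
independent, and infinitely many otherwise.

If $w_1\le w_2\not\le w_3$, then $W=\langle1,\ldots,u^{s_0}\rangle$ over either base. So
$H=\langle u^{s_0+1}\rangle$ if $w_1<w_3$, and $H=0$ otherwise. This gives $4$ or $2$ actions.

\subsection{The case $w_1=w_2<w_3$}
Here $d=1$ and $S=\{i+j\le k\}$ for some $k\ge1$. Over the linear base we get binary forms of degree
$k+1$ up to $GL_2$. There are $3$ classes for $k=1$, $4$ for $k=2$, and infinitely many for $k\ge3$.

Over the twisted base, \eqref{missing} gives $H=\langle h_1\rangle$ for $k=1$, with $2$ orbits. For $k=2$
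it gives $H=\langle h_0,h_1\rangle$. The substitution $v\mapsto v+\mu u$ adds $\mu h_0$ to $h_1$, so there
are $3$ orbits. The totals are $5$ and $7$.

\begin{example}\label{quartic}
For $r=1$ and the type $(1,1,3)$, a binary quartic $f$ defines an additive action on $\PP(1,1,1,3)$ and a
monoid on $\A^4=\C\times\C^2\times\C$:
$$
(t,x,p)(t',x',p')=\Bigl(tt',\ t'x+tx',\ t'^3p+t^3p'+\frac{f(t'x+tx')-f(t'x)-f(tx')}{tt'}\Bigr).
$$
Two such monoids are isomorphic if and only if the quartics are $GL_2$-equivalent.
\end{example}

\subsection{The case $w_1<w_2<w_3$}
Over either base, $\Gamma\times\C^*$ is generated by a torus and the group $\exp(\C N)$, where
$N=u\partial_v$ has nonzero weight. The torus has dimension $3$ for the linear base and $2$ for the
twisted one. We use three observations.

(i) If two basis vectors of $H$ have the same weight, there are infinitely many orbits. Indeed, for a
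weight vector $h$, the vector $\exp(\mu N)h$ is a weight vector only if it equals $h$.

(ii) If the weights on $\ker N$ are linearly dependent, there are infinitely many orbits, since only the
torus acts on $\ker N$.

(iii) If $\dim H=3$, the weights are distinct, and $N$ has rank $1$, there are $6$ orbits. Indeed, the
torus contains the scalars, so any two weights are independent. There are $4$ orbits in $\ker N$. Outside
$\ker N$ we can remove the component in the image of $N$, and $2$ orbits remain.

Over the linear base, $H$ has the basis $c_j=u^{s_j+1}v^j$, $0\le j\le J+1$. We have $Nc_j=jc_{j-1}$ if
$j\ge1$ and $s_{j-1}=s_j+1$, and $Nc_j=0$ otherwise. The group has dimension $4$, so finiteness implies
$J\le2$.

\subsubsection{$J=1$}\label{Jone}
Consider the linear base. If $N$ has rank $2$, then $S=(1,0)$, and there are $5$ orbits, those of $0$,
$u^2$, $uv$, $v^2$, $u^2+v^2$. If $N$ has rank $1$, there are $6$ orbits. If $N=0$, there are $8$ orbits
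for $s_0\ne2s_1+1$, and infinitely many for $s_0=2s_1+1$.

Consider the twisted base. If $S=(d,0)$, then $H=\langle h_1\rangle$. The total is then $5+2$ for $d=1$
and $6+2$ for $d\ge2$. Otherwise $s_0>d$, and $H$ has the basis
$$
h_0=u^{s_0+1},\qquad h_1=u^{s_1+1}y-\frac{u^{s_1+d+2}}{s_1+d+2},\qquad h_2=v^2,
$$
of degrees $s_0+1$, $s_1+d+2$, $2d+2$. We have
$$
Nh_0=0,\qquad Nh_1=u^{s_1+2},\qquad Nh_2=2uy-\frac{2u^{d+2}}{d+1}.
$$
By (i) and (ii), finiteness requires distinct degrees and $N\ne0$ on $H$. The latter holds in three cases.

1. $s_1=0$. The degrees are distinct if and only if $s_0\ne d+1,2d+1$. Then $N$ has rank $1$ over both
bases, and the total is $12$.

2. $s_1\ge1$ and $s_0=s_1+1$, so that $d=1$. The degrees are distinct if and only if $s_1\ge3$. Then $N$
again has rank $1$ over both bases, and the total is $12$.

3. $S=(d+1,1)$ with $d\ge2$. The twisted base gives $6$ orbits. Over the linear base $N=0$, so we get $8$
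orbits for $d\ge3$ and infinitely many for $d=2$.

\subsubsection{$J=2$}
Suppose that the type is finite. Then $N\ne0$ over the linear base, by (ii). Over the twisted base the
group has dimension $3$ and $s_0\ge2d>d$, so some index is missing.

Let $d\ge2$. The first condition gives $s_2=0$. By \eqref{missing}, the second gives $s_1\le d+1$ and
$H=\langle h_0,h_1,h_2\rangle$. The degree of $h_0$ is $s_0+1\ge2d+1$, and the degrees of $h_1,h_2$ lie in
$\{2d+2,2d+3\}$. The operator $N$ kills $h_0$ and lowers degrees by $d$, and it must be nonzero by (ii).
This forces $d=2$ and $S=(4,2,0)$. But then, over the linear base, $N$ kills the corners $u^5$, $u^3v$,
$uv^2$, whose weights are dependent. This contradicts (ii).

So $d=1$, and \eqref{missing} leaves four possibilities.

1. $S=(2,1,0)$. Over the linear base we get binary cubics up to a Borel subgroup of $GL_2$, which have
infinitely many orbits.

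2. $S=(3,2,0)$. Both $h_1$ and $h_2$ have degree $5$, so there are infinitely many orbits.

3. $S=(s+2,s+1,s)$ with $s\ge1$. Over the twisted base, $H$ has the basis $h_0,h_1,h_3=y^3$ of degrees
$s+3,s+4,6$. Here $Nh_1=h_0$ and $Nh_3=0$. We get infinitely many orbits for $s=2,3$, and $6$ otherwise.

4. $S=(s,1,0)$ with $s\ge3$. Over the twisted base, $H$ has the basis $h_0,h_1,h_2$ of degrees $s+1,4,5$.
We get infinitely many orbits for $s=3,4$. For $s\ge5$ we have $Nh_2=2h_1$ and $Nh_1=0$, which gives $6$
orbits.

In cases 3 and 4, the space $H$ over the linear base is the sum of Jordan blocks of $N$ of sizes $3$ and
$1$. The group acts on the first block as on binary quadratic forms, with $5$ orbits. The four corners
are not collinear, so a subtorus acts trivially on the first block and nontrivially on the second. Hence
there are $10$ orbits, and the total is $16$.

\subsection{The case $w_1\le w_2=w_3$}\label{equal}
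If all $w_i$ are equal, the systems are the same as for $\PP^3$, and there are $4$ classes \cite{HT}.

Let $w_1<w_2$. Then $S=(d,0)$, and the computation in Subsection \ref{Jone} classifies the flagged
systems. Their generators $(\xi_2,\xi_3)$ are
\begin{equation}\label{eight}
\begin{gathered}
(v,z),\quad(v,z+u^{d+1}),\quad(y,z),\quad(y,z+h_1),\\
(v,z+uv),\quad(v,z+v^2),\quad(v,z+v^2+u^{d+1}),\quad(v,z+uv+u^{d+1}),
\end{gathered}
\end{equation}
where the last pair is omitted for $d=1$. A flag corresponds to a line in the plane
$V_{w_3}/\langle1,\ldots,u^d\rangle$ preserved by the derivatives. It is unique unless the derivatives
act trivially on this plane, which happens only for the first three pairs. The second and the third give
equivalent systems, and the first differs from them by the dimension of the space of linear forms in
$V_{w_3}$. So there are $6$ classes for $d=1$ and $7$ for $d\ge2$. Theorem \ref{three} is proved.

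\section{Classification of weighted projective spaces with finitely many additive actions}\label{final}
Now $r=1$. The systems depend only on the ratios of the $w_i$, so we may ignore the condition on their
greatest common divisor. The case $n=2$ was treated at the beginning of Section \ref{threefolds}. We
write $\int f\,du$ for the antiderivative in $u$ that vanishes at $u=0$, the other linear coordinates
being fixed.

\subsection{Dimension $3$}
We read off the answer from Theorem \ref{three}. The rows with two equal weights, together with the row
$S=(d,0)$, give (A) and (B). The row $S=(d+1,1)$ gives (C), and $d=1$, $S=(3,2,1)$ gives (D). The other
rows do not occur for $r=1$, because $w_2<(d+1)w_1$ implies $s_0\le s_1+d+1$ and $s_J\le d$.

\subsection{Dimension $4$, $w_4\ge(d+1)w_1$}
Suppose that the type is finite. By Lemma \ref{torus}, each triple $(ijk)=(w_i,w_j,w_k)$ satisfies one of
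(A)--(D). For a triple $(1jk)$, the pair $(\lfloor w_j/w_1\rfloor,\lfloor w_k/w_1\rfloor)$ has the form
$(m,m)$ in case (A), $(1,2)$ in case (B), $(m,m+1)$ with $m\ge3$ in case (C), and $(1,3)$ in case (D).
The triple $(124)$ does not satisfy (A). Going through the values of $\lfloor w_3/w_1\rfloor$ leaves four
cases, and we get a contradiction in each.

1. The triple $(124)$ satisfies (B). If $w_3=w_1$, then over the base $(u,v,z)$ Lemma \ref{step} gives
ternary cubics up to $GL_3$, which have infinitely many classes. Otherwise $2w_1\le w_3\le w_4<3w_1$. Take
the generators $u$, $v$, $z+f$, $u_4+g$, where $f,g$ are independent cubic forms in $u,v$. These systems
are invariant under the group $\lambda$ with weights $(1,1,3,3)$. The $GL_2$-class of the pencil
$\langle f,g\rangle$ is invariant under the centralizer of $\lambda$. The pencils form a variety of
dimension $4>\dim PGL_2$, which contradicts Lemma \ref{torus}.

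2. The triples $(123)$ and $(124)$ both satisfy (C) or both satisfy (D). They have the same set $S$, with
$s_0=s_1+d>d$, and $W_4=W_3\oplus\C\xi_3$. For $\kappa\in\C$ take
$$
\xi_2=y,\qquad\xi_3=z+u^{s_0+1},\qquad\xi_4=u_4+\int(\xi_3+\kappa u^{s_1}y)\,du.
$$
These systems are invariant under the group $\lambda$ with weights $(1,d+1,s_0+1,s_0+2)$, whose centralizer
is the diagonal torus. Consider a diagonal equivalence between two of them. Using $\lambda$, we may assume
that it fixes $u$. The forms of $\xi_2$ and $\xi_3$ show that it fixes $v$ and $z$, and the term $uz$ of
$\xi_4$ shows that it fixes $u_4$. Since $\int u^{s_1}y\,du=h_1/(s_1+1)\notin W_3$, the two values of
$\kappa$ coincide. This contradicts Lemma \ref{torus}.

3. The triples $(124)$ and $(134)$ satisfy (C). Then $w_3<w_4$. Take the base $\xi_2=y$,
$\xi_3=z+\int y\,du$, so that
$$
W_4=\langle1,\ldots,u^{d+1},y,uy,\xi_3,u\xi_3\rangle.
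$$
This base has only one flag, and the only linear forms in $V_{w_3}$ are the multiples of $u$. So $\Gamma$
consists of the maps $u\mapsto tu$, $v\mapsto t^{d+1}v+\mu u$, $z\mapsto t^{d+2}z+\nu u$. The polynomials
$\int\xi_3\,du$, $\int u\xi_3\,du$, $v^2$ define nonzero elements of $H(W_4)$ of distinct weights $d+3$,
$d+4$, $2d+2$.

The maps with $t=1$ fix these three classes. Indeed, they change the first two polynomials by polynomials
in $u$ of degree at most $4\le d+1$. They change the third by $2\mu uv+\mu^2u^2$, and $uv$ is a linear
combination of $uy$ and $\xi_3-z$. So $\Gamma\times\C^*$ acts on a three-dimensional subspace through a
two-dimensional torus, and has infinitely many orbits.

4. The triples $(124)$ and $(134)$ satisfy (D). Then $w_1<w_2$ and $w_3<w_4$. Over the base $(u,v,z)$, the
space $W_4$ is spanned by the monomials of degree at most $3$ other than the cubic monomials in $v,z$. The
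group $\Gamma$ preserves $\langle u\rangle$. The quotient $H(W_4)/\langle u^4,u^3v,u^3z\rangle$ consists of
the expressions $u^2f(v,z)+g(v,z)$, where $f$ is a quadratic form and $g$ is a cubic form. The five roots
of $fg$ in $\PP^1$ are invariant up to $PGL_2$, so there are infinitely many orbits.

\subsection{Dimension $4$, $w_4<(d+1)w_1$}
Here $W_i=\langle1,\ldots,u^d,\xi_2,\ldots,\xi_{i-1}\rangle$ for $i\ge2$.

If $d=2$ or $d=3$, take
$$
\xi_2=v,\qquad\xi_3=z+uv+u^3,\qquad\xi_4=u_4+uz+\tfrac12u^2v+\tfrac14u^4+\kappa v^2.
$$
These systems are invariant under the group $\lambda$ with weights $(1,2,3,4)$. The weight $4$ part of
$V_{w_4}$ is $\C\xi_4$, and the last three terms of $\xi_4$ show that a diagonal equivalence preserves
$\kappa$. By Lemma \ref{torus}, the type is not finite.

If $d=1$, $w_1<w_2$, and $w_3<w_4$, take $\xi_2=v$, $\xi_3=z+u^2+v^2$, $\xi_4=u_4+u^2+\kappa uv$, and let
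$\lambda$ have weights $(1,1,2,2)$. An equivalence that centralizes $\lambda$ preserves $\langle u\rangle$
and $\langle u^2+v^2\rangle$, so it preserves $\kappa$ up to sign. Again the type is not finite.

Now let $d=1$ or $d\ge4$. We count flagged systems, whose bases are listed in \eqref{eight}. Over the base
$(v,z)$, the group $\Gamma$ is a Borel subgroup of $GL_3$, and it has finitely many orbits on the space $F$
of ternary quadratic forms. If $d=1$, then $H(W_4)=F$. If $d\ge4$, then
$H(W_4)=F/\langle u^2\rangle\oplus\langle u^{d+1}\rangle$, and $\Gamma\times\C^*$ rescales the two summands
independently. In both cases there are finitely many orbits.

For the other bases we use Lemma \ref{relations}. The algebra of constant coefficient operators on $W_4$
is generated by $\sigma=\partial_u$ and $\tau=\partial_v$, except that $\tau=\partial_z$ for $(y,z)$, and
$\tau$ is not needed for $(y,z+h_1)$. The table gives its defining relations, up to nonzero coefficients,
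and a torus in $\Gamma$. In each row the relations hold on $W_4$ and define an algebra of dimension
$d+3=\dim W_4$.
$$
\begin{array}{l|l|l}
\text{Base} & \text{Relations} & \text{Action of the torus on }\sigma,\tau\\
\hline\hline
(y,z+h_1) & \sigma^{d+3} & \text{scaling of }\sigma\\ \hline
(v,z+u^{d+1}),\ (y,z) & \sigma^{d+2},\ \sigma\tau,\ \tau^2 & \text{independent scalings}\\ \hline
(v,z+uv) & \sigma^{d+1},\ \sigma^2\tau,\ \tau^2 & \text{independent scalings}\\ \hline
(v,z+v^2) & \sigma^{d+1},\ \sigma\tau,\ \tau^3 & \text{independent scalings}\\ \hline
(v,z+v^2+u^{d+1}) & \sigma\tau,\ \tau^2-\sigma^{d+1} & \text{weights }2,\ d+1\\ \hline
(v,z+uv+u^{d+1}) & \sigma\tau-\sigma^{d+1},\ \sigma^2\tau,\ \tau^2 & \text{weights }1,\ d
\end{array}
$$
If the weights of the relations are affinely independent, then the torus and the scalars already have
finitely many orbits in $H(W_4)$. This holds in the first four rows because $d\ne3$, and in the fifth row
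if $d\ne1$.

The last row occurs only for $d\ge4$. There $H(W_4)$ has the basis $uv$, $\int\xi_3\,du$, $v^2$, of
distinct weights $d+1$, $d+2$, $2d$. The automorphism $z\mapsto z+\nu v$ adds $\nu uv$ to the second vector,
and $v\mapsto v+\mu u$ adds $2\mu uv$ to the third. So every orbit meets $\langle uv\rangle$ or
$\langle\int\xi_3\,du,v^2\rangle$, and there are finitely many orbits. Thus the type is finite for $d\ge4$.

For $d=1$, only the fifth row remains. It gives systems with generators $u$, $v$, $z+f$, $u_4+g$, where
$f=u^2+v^2$ and $g$ is a binary quadratic form. If $w_3=w_4$, the class of the system depends only on the
space $\langle f,g\rangle$ up to a Borel subgroup of $GL_2$. There are finitely many such classes, since a
pencil of binary quadratic forms is the annihilator of one dual form. If $w_1=w_2$, we may apply all
elements of $GL_2$ that preserve $\langle f\rangle$, and they have finitely many orbits on the quadratic
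forms modulo $f$. So the type is finite in both cases.

\subsection{Dimension at least $5$}
Let $n=5$ and $w_1<w_5$, and suppose that the type is finite. Applying the previous subsections to
$(w_1,w_2,w_3,w_5)$, we get $w_5<(d+1)w_1$. Put $W=\langle1,\ldots,u^d,v,z\rangle$, so that $\dim H(W)=6$.
Take the generators $u$, $v$, $z$, $u_4+f$, $u_5+g$, where $f,g\in W^{(1)}$ are independent in $H(W)$.

The space of linear forms in $V_{w_5}$ is $\langle u,v,z\rangle$. So an equivalence between two such systems
restricts to an automorphism of the system generated by $u,v,z$, and it matches the planes
$\langle f,g\rangle\subset H(W)$. If $w_1<w_3$, this automorphism group has dimension at most $7$, while the
planes form a variety of dimension $8$. If $w_1=w_3$ and $w_4<w_5$, the equivalence also matches the lines
$\langle f\rangle$. The flags $\langle f\rangle\subset\langle f,g\rangle$ form a variety of dimension $9$, on
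which the group acts through $PGL_3$. In both cases there are infinitely many classes.

There remains the case $w_1=w_2=w_3<w_4=w_5$. Put $\eta_1=u_3+u^2/2$ and $\eta_2=u_4+v^2/2$, and take the
generators
$$
u,\quad v,\quad\eta_1+\kappa\eta_2,\quad\eta_2,\quad u_5+uu_3+vu_4+(u^3+v^3)/6.
$$
These systems are invariant under the group $\lambda$ with weights $(1,1,2,2,3)$. An equivalence that
centralizes $\lambda$ preserves $\langle u^3+v^3\rangle$ and matches the lines $\langle u^2+\kappa v^2\rangle$.
The stabilizer of this cubic in $PGL_2$ is finite, which contradicts Lemma \ref{torus}.

By Lemma \ref{torus}, a finite type with $n\ge5$ must therefore have all its weights equal, so that
$X=\PP^n$. By \cite{HT}, $\PP^5$ has finitely many additive actions, and $\PP^n$ has infinitely many for
$n\ge6$. Theorem \ref{weighted} is proved.

\end{document}
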